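\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Vol}{\mathrm{Vol}\,}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\begin{document}

\begin{center}
{\Large\bf Fractional topological charge and the exact instanton\\
volume on the four-torus for every simple gauge group}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the volume of the instanton moduli space on a generic flat
four-torus for every simple gauge group, every 't~Hooft twist and every integer
or fractional charge $Q>0$. Up to a factor independent of $Q$, it is the
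configuration integral of an ideal gas of $hQ$ identical particles, where $h$ is
the dual Coxeter number. The only exceptions are the untwisted charge-one spaces
of $SU(N)$ and $Sp(N)$, which are empty. We deduce the gluino correlators of
supersymmetric gluodynamics in all the other sectors, with their coefficients.
Their sum exhibits $h$ vacua and the $\theta/h$ dependence.
\end{abstract}

\section{Motivation. Does the instanton measure factorize?}

We begin with what is known about supersymmetric gluodynamics. For a simple group
$G$ with dual Coxeter number $h$, the theory is expected to have $h$ vacua, with
$\la\lambda\lambda\ra\propto e^{i(\theta+2\pi\nu)/h}$. An instanton has $2h$
gluino zero modes, too many to produce this condensate, and $4h$ bosonic ones.
Zhitnitsky \cite{Z} proposed to read the bosonic modes as the positions of $h$
constituents, or ``torons''. He calculated, up to a numerical factor, the
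condensate due to a singular solution of charge $1/2$ in the $O(3)$ $\sigma$
model. For any $G$ he conjectured that the instanton measure is a product,
\begin{equation}\label{conj}
Z_{inst}\sim\prod_{i=1}^{h}Z_t(i).
\end{equation}

Constituents have since been found on $\mathbb R^3\times S^1$ \cite{cal}. There
they are monopoles which can be pulled apart, and their superpotential gives the
condensate for all groups \cite{DHK}. For $SU(N)$ on $\mathbb R^2\times T^2$ see
\cite{HT}.

On the twisted four-torus \cite{tH} the constituents overlap, and less is known.
Anber and Poppitz \cite{AP} obtained the moduli space volume and the gluino
correlators for $SU(N)$ and $Q=r/N<1$, with $r$ prime to $N$. They used one family
of twists and expanded about a torus with tuned periods. The global structure of
the moduli space in other cases is posed as a problem in \cite{ACP}. For $SU(N)$
with primitive Mukai vector, the volume can also be extracted from the theory of
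sheaves on abelian surfaces \cite{Yo}. Witten's argument \cite{W} predicts the form
of such integrals if one assumes a mass gap and the vacuum structure. We know of no
calculation of them for the remaining groups.

Our question is whether (\ref{conj}) holds when the constituents cannot be
separated and no explicit solution is available. The answer is that
{\it after integration over the moduli it holds exactly, for every group and at
arbitrarily large charge}.

\section{Basic definitions and the result}

$\bullet$ $G$ is compact, simple and simply connected. It has rank $l$, centre $Z$,
maximal torus $T$ with Lie algebra $\ft$, Weyl group $W$ and coroot lattice $Y$.
The invariant product $(\,,)$ gives long roots $\alpha^2=2$; for $SU(N)$ it is the
fundamental trace. The affine simple roots are $\alpha_0,\dots,\alpha_l$, their
comarks (dual Kac labels) are $k_0=1,k_1,\dots,k_l$, and $h=\sum k_i$.

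$\bullet$ The fields are smooth and live on a flat torus $X$ of volume $V$. A twist
in $H^2(X,Z)$ fixes $Q$ modulo $1$. We orient $X$ so that instantons are
anti-self-dual.

$\bullet$ The torus is {\it generic} if no nonzero constant anti-self-dual
two-form has integer periods. This excludes a set of metrics of measure zero. A
rectangular torus is generic when the three ratios of complementary areas, such as
$L_1L_2/L_3L_4$, are irrational.

$\bullet$ $M$ is the space of instantons of charge $Q$ that have no covariantly
constant adjoint scalar, modulo $G$-valued gauge transformations preserving the
transition functions. Its dimension is $4r$, where $r=hQ$. Its metric is
$\|a\|^2=\int(a_\mu,a_\mu)\,d^4x$ for $D_\mu a_\mu=0$.

\begin{theorem}
On a generic torus, for any $G$, any twist and any $Q>0$ allowed by the twist,
\begin{equation}\label{main}
\Vol M=|Z|\,h\,\kappa^Q\,\frac{(16\pi^4V)^r}{r!},\qquad
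\kappa=\prod_{i=0}^{l}\Big(\frac{k_i\alpha_i^2}{2}\Big)^{-k_i},
\end{equation}
unless $Q=1$, the twist is trivial and $G$ is $SU(N)$ or $Sp(N)$.
\end{theorem}

In the excluded cases $M$ is empty by the Nahm transform \cite{BvB}; for $Sp(N)$
use the embedding in $SU(2N)$. Sections 3--5 prove the theorem. We show that the
volume does not depend on the shape of $X$, fibre $M$ over the instanton space of
a $\sigma$ model, and calculate the volumes of the base and of the fibre.

\section{Four-torus. Reduction to a $\sigma$ model}

The metric on $M$ is hyperk\"ahler. Choose a compatible complex structure on $X$,
with holomorphic form $\Omega$ normalized by $\Omega\wedge\bar\Omega=4\,d^4x$. Then
\begin{equation}\label{sig}
d\mathrm{Vol}=\frac{\sigma^r\wedge\bar\sigma^r}{4^r(r!)^2},\qquad
\sigma(a,b)=\int_X(a\wedge b)\wedge\Omega .
\end{equation}
Points of $M$ are the stable holomorphic twisted $G^{\mathbb C}$-bundles $P$
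\cite{DUY}. The form $\sigma$ is the Serre pairing on $H^1(X,\ad P)$, so it does
not involve the K\"ahler class.

Let $M^\circ\subset M$ consist of the instantons with full holonomy.
Equivalently, $\ad P$ is a stable vector bundle. The complement of $M^\circ$ has
measure zero. Indeed, it is a countable union of submanifolds on which the closure
of the holonomy is a fixed subgroup, with algebra $\mathfrak h\ne\mathfrak g$. By
the index theorem, the codimension is proportional to the action evaluated in the
representation $\mathfrak h^\perp$. This is positive, because the elements of
$\mathfrak h$ that commute with $\mathfrak h^\perp$ form a proper ideal of
$\mathfrak g$ and hence vanish.

\begin{lemma}\label{shape}
At fixed $V$, all generic tori give the same $\Vol M$.
\end{lemma}
\begin{proof}
We use Verbitsky's method of twistor chains \cite{Ve}. A flat metric of volume $V$
is specified by its positive three-plane $H^+\subset H^2(X,\mathbb R)$. Compatible
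complex structures are the oriented two-planes in $H^+$. Call a vector generic if
it is orthogonal to no nonzero integral class. If a two-plane contains a generic
vector, every coherent sheaf has $c_1=0$, and stability does not depend on the
K\"ahler class. All metrics containing this two-plane then have the same
$(M^\circ,\sigma)$, and the same volume by (\ref{sig}).

Two nearby generic three-planes have nearby bases made of generic vectors.
Replacing the basis vectors one at a time joins them by three steps of the kind
just described. Generic metrics are dense in a connected space, so the lemma follows.
\end{proof}

We may therefore take $X=B\times E$. Here $B$ and $E$ are non-isogenous elliptic
curves with coordinates $z$ and $y$, and the ratio of areas $|E|/|B|$ is small and
irrational. Write $\pi:X\to B$ for the projection.

We choose the splitting so that the twist vanishes on $E$. If $Z$ is cyclic, the
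twist has a normal form with only $n_{12}$ and $n_{34}$, and we take for $E$ the
$13$ plane. A nontrivial twist then has a nonzero component in $H^1(B,H^1(E,Z))$.
If $Z=\mathbb Z_2^2$, the twist is a pair of alternating forms on $\mathbb Z_2^4$.
Any nonzero vector is orthogonal under both forms to a second, independent vector,
and we lift this pair to a basis for $E$.

As $|E|/|B|$ decreases, the stability of $P$ can change only when $\ad P$ is
semistable and has a subsheaf of degree zero with $c_1=m[B]-n[E]\neq0$. Then
$|E|/|B|=m/n$, and Bogomolov's inequality bounds $mn$ in terms of $G$ and $Q$
\cite[\S\S4.C, 5.3]{HL}. Below a fixed ratio, stability thus takes its limiting form:

\smallskip
(S) {\it A stable bundle is semistable on the generic fibre $E$. A bundle is stable
if all its parabolic reductions have negative degree on that fibre.}
\smallskip

Following \cite{FMW}, we regard $P$ as a family of bundles on $E$. The flat
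$T$-connections $2\pi(x_1dt_1+x_2dt_2)$ on $E$, with $t_a\in\mathbb R/\mathbb Z$ and
$x_a\in\ft/Y$, form the abelian variety $\hat E\otimes Y$, where
$\hat E=\mathrm{Pic}^0E$. It carries a $W$-equivariant hermitian line bundle $\Theta$
with Chern form $(dx_1\wedge dx_2)$. We use three known facts.

(a) The invariant sections of the powers of $\Theta$ form a polynomial ring with
generators of degrees $k_0,\dots,k_l$ \cite{Lo}. Thus
$(\Theta^{-1}\setminus0)/W=\mathbb C^{l+1}\setminus0$.

(b) $\Theta$ corresponds to the generator $D$ of the Picard group of the stack of
$G^{\mathbb C}$-bundles on $E$. The generators in (a) extend to sections of
$D^{k_i}$, whose common zeros are exactly the unstable bundles \cite{Da}. The
inverse determinant of the cohomology of the adjoint bundle is $D^{2h}$ \cite{KNR}.

(c) Let $L_x$ be the identity component of the automorphism group of the flat
bundle $x$. It is reductive, with roots $\Phi_x=\{\alpha:\alpha(x)=0\in\hat E\}$.
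Near a semistable bundle with semisimple part $x$, bundles are given by operators
$\bar\partial_x+a\,d\bar y$ modulo the automorphisms of $x$. Here $a$ is a constant
element of $\mathrm{Lie}\,L_x$ near the nilpotent cone \cite{LN}.

The quotient in (a) is smooth. Hence the stabilizer of a point of
$\Theta^{-1}\setminus0$ above $x$ is generated by reflections, and it equals
$W(\Phi_x)$. So the automorphisms of $x$ that act trivially on $D$ are exactly
$L_x$. Also, the basic invariants $f_1,\dots,f_l$ of $W(\Phi_x)$ are orbifold
coordinates near $x$ on the weighted projective space $\mathbb P(k_0,\dots,k_l)$.

Write $\mathbb C^{l+1}=\bigoplus U_k$, where $U_k$ has weight $k$ and dimension
$n_k$. Around the two cycles $\gamma_a$ of $B$, the twist multiplies $P|_E$ by flat
$Z$-bundles. These act on $\hat E\otimes Y$ by translations, and they preserve $D$.
We lift them to unitary operators $\tau_a$ on the sections in (a). We choose the
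generators orthogonal to products, so that $\tau_a$ acts linearly on each $U_k$. By
(b) and (S), every $P\in M$ defines a nonzero holomorphic $s=(s_k)$ with
\begin{equation}\label{bc}
s_k(z+\gamma_a)=\epsilon_a(z)^k\,\tau_a\,s_k(z).
\end{equation}
The multipliers $\epsilon_a$ have degree $Q$, possibly fractional, because $D^{2h}$
has degree $2hQ$ on $B$ by the index theorem. This holds for any smooth field, so
such multipliers exist for every allowed $Q$. Up to equivalence they are
parametrized by a curve $B'\cong\mathrm{Pic}^0B$.

\section{Weighted projective $\sigma$ model. Solutions and their volume}

Equation (\ref{bc}) describes $\sigma$ model instantons of fractional charge; for
$CP^{N-1}$ compare \cite{HM}. Each $s_k$ is a section of a unitary, projectively
flat bundle $\cU_k$. This bundle is polystable of rank $n_k$ and slope $kQ$, so it
has $n_kkQ$ sections. The nonzero solutions, modulo rescaling, form a bundle $\cH$
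of weighted projective spaces over $B'$. It is compact and irreducible, of complex
dimension $r$. Its generic point has no stabilizer, since $k_0=1$.

Outside the excluded cases, the generic $s$ has no zeros:

$\bullet$ If $Q>1$, all the $\cU_k$ are globally generated, and their total rank is
at least two.

$\bullet$ If $Q<1$, a zero of $s_1\not\equiv0$ would give a destabilizing line
subbundle of $\cU_1$.

$\bullet$ If $Q=1$ and some $k_i>1$, then $\cU_{k_i}$ is globally generated. Its
section can be chosen nonzero at the zeros of $s_1$.

$\bullet$ If $Q=1$ and all $k_i=1$, then $G$ is $SU(N)$ or $Sp(N)$, and $\cU_1$ is a
sum of line bundles of degree one. A nontrivial twist acts nontrivially on
$\mathbb P(U_1)$, so these line bundles are not all isomorphic. Their sections then
have no common zero.

From now on $s$ lies outside a suitable proper subvariety of $\cH$, and we call it
generic. It lifts to a multivalued function $x(z)\in\hat E\otimes Y$. For $p\in B$
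put $\Phi_p=\Phi_{x(p)}$, and let $w_p\in W(\Phi_p)$ be the monodromy around $p$.

\begin{lemma}\label{gen}
For generic $s$, no root vanishes identically on $x(z)$, and the monodromy fixes no
nonzero vector of $\ft$. Each $w_p$ is a Coxeter element of $\Phi_p$. In each simple
factor of $\Phi_p$, the invariant of highest degree has a simple zero at $p$. Finally,
\begin{equation}\label{short}
\prod_p\ \prod_{\alpha\ \mathrm{simple\ in}\ \Phi_p}\frac2{\alpha^2}
=\prod_{i=0}^l\Big(\frac2{\alpha_i^2}\Big)^{2k_iQ}.
\end{equation}
\end{lemma}
\begin{proof}
The tangent space to $\cH$ is $H^0(B,\cN)$, where $\cN=(\bigoplus\cU_k)/\mathcal O$
is the pull-back of the tangent bundle of the target. All slopes are positive. So
$H^1(\cN)=0$, and every nonzero quotient sheaf of $\cN$ has a section.

Let $\ft_0$ be the common kernel of the roots that vanish identically on $x(z)$.
Let $\ft_1\subset\ft_0$ be its monodromy-invariant part, of dimension $m$. Let $\cK$
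be the bundle of holomorphic functions $v(z)\in\ft_0^{\mathbb C}$ which have the
monodromy of $\delta x$ and are $o(1/|z-p|)$ at every $p$. Its dual $\cK^*$ consists
of the bounded functions of this kind. Global bounded functions are constant, so
$h^1(\cK)=m$.

The functions $df_j(v)$ are single-valued and $o(1/|z-p|)$, hence holomorphic. This
gives an injection $\cK\to\cN$; call its cokernel $\mathcal R$. Near a generic $s$,
the roots that vanish identically do not change, and the points where further roots
vanish move holomorphically without splitting. There $x$ is holomorphic in $s$ and in
a root of $z-p$. Every variation $\delta x$ is therefore a section of $\cK$. Thus
$H^0(\cK)=H^0(\cN)$, and the long exact sequence gives
\begin{equation}\label{R}
h^0(\mathcal R)=m .
\end{equation}

We now bound $h^0(\mathcal R)$ from below. Take $e\in\ft_1$ and project it onto the
span of $\Phi_p$. If the projection is nonzero, it is a local section of $\cK$ that
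does not vanish at $p$. Its image in $\cN$ does vanish at $p$, because the linear
invariants annihilate it and the others have zero gradient at the origin. So the
torsion of $\mathcal R$ at $p$ has length at least the rank of $\Phi_p$ restricted
to $\ft_1$.

The roots with constant $\alpha(x(z))$ lie in a proper subspace. Since the root
system is irreducible, the other roots span $\ft^*$. Choose $m$ of them that are
independent on $\ft_1$. The graph of each $\alpha(x(z))$ is a curve in
$B\times\hat E$. Its degree over $\hat E$ is at least two, since $B$ and $E$ are not
isogenous. Vectors of $\ft_1$ are sections of $\cK$, hence tangent to $\cH$, so we
may shift $x$ by a small generic element of $\ft_1^{\mathbb C}$. Each of the $m$
roots then vanishes above at least two points of $B$. Hence $h^0(\mathcal R)\ge2m$.
With (\ref{R}) this gives $m=0$ and $\mathcal R=0$, that is,
\begin{equation}\label{KN}
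\ft_0=\ft,\qquad\cK=\cN .
\end{equation}

Let $d_p=\sum_{\alpha\in\Phi_p}\mathrm{ord}_p\,\alpha(x)$, and let $e_p$ be the number
of eigenvalues of $w_p$ different from $1$. The Jacobian of the $f_j$ is the product
of the positive roots of $\Phi_p$, of order $d_p/2$. The determinant of a basis of
$\cK$ has order $-e_p/2$, because $w_p$ is real. So (\ref{KN}) implies
$d_p=e_p\le\mathrm{rank}\,\Phi_p$.

Consider a simple factor of $\Phi_p$ with rank $\rho$ and Coxeter number $c$. Its
invariants have degrees at most $c$ and vanish at $p$. Each of its $c\rho$ roots thus
has order at least $1/c$, and the bound on $d_p$ forces equality. In this factor,
$x(z)-x(p)$ therefore starts with $(z-p)^{1/c}$ times a regular vector. That vector
is an eigenvector of $w_p$ with eigenvalue $e^{2\pi i/c}$, so $w_p$ is a Coxeter
element \cite{Ko}. The invariants of degree below $c$ vanish on it, so the one of
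degree $c$ does not. The latter therefore has a simple zero at $p$.

The factor has $c$ short roots for each short simple root. The number of short simple
roots in all the $\Phi_p$ is thus the total order of the zeros of
$\prod_{\rm short}\alpha(x)$. Since $\int_Bx^*c_1(\Theta)=Q$, this order is $\beta Q$,
where $\sum_{\rm short}\alpha(\xi)^2=\beta\,(\xi,\xi)$. For $B_l$, $C_l$, $F_4$, $G_2$
one finds $\beta=2$, $2(l-1)$, $6$, $2$. In each case $\beta=2\sum_{\rm short}k_i$,
which proves (\ref{short}).
\end{proof}

We give the generic part of $\cH$ the metric $\int_X(\delta A_\mu,\delta A_\mu)$, where
$\delta A$ is the variation of the flat connection $x(z)$. It is smooth, since
$\delta x\,dz$ is a holomorphic form on a smoothly varying cover of $B$. For maps to
$CP^n$ with the Fubini--Study metric, the analogue of the next formula was conjectured
by Baptista and proved by Liu \cite{BL}.

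\begin{lemma}\label{base}
$\displaystyle\Vol\cH=\frac{(4\pi^2|B|)^r}{r!}\;h\prod_ik_i^{-k_iQ}$.
\end{lemma}
\begin{proof}
The K\"ahler form is $4\pi^2\int_Bd^2z\,x(z)^*c_1(\Theta)$. The norm on $\Theta^{-1}$
descends to a continuous, weighted-homogeneous function $\varrho$ on
$\mathbb C^{l+1}$, and $\log\varrho$ is plurisubharmonic. So the K\"ahler form extends
to all of $\cH$ as the positive current
$4\pi^2|B|(\eta+\frac i\pi\partial\bar\partial\varphi)$. Here $\eta$ is a smooth
representative of $c_1(\mathcal O(1))$, and $\varphi$ is the average over $B$ of
$\log\varrho(s(z))$, with $s$ normalized to unit size.

The normalized sections form a compact set, and the average of $\log|f|$ is locally
bounded on nonzero holomorphic sections $f$. Hence $\varphi$ is bounded. The top power
of a positive current with bounded potentials has its cohomological mass, and puts
none on proper subvarieties \cite{BT}. The volume is therefore
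$(4\pi^2|B|)^r\int\eta^r/r!$.

Moving along $B'$ tensors $\cU_k$ with the $k$th power of the Poincar\'e bundle. By
Grothendieck--Riemann--Roch, the spaces $H^0(\cU_k)$ form a bundle $\mathcal W_k$ on
$B'$ of rank $n_kkQ$ and degree $-n_kk^2$. The bundle
$\bigoplus\mathcal W_k\otimes\mathcal O(k)$ on $\cH$ has the nowhere vanishing section
$s$. Its top Chern class is zero, so
\[
\eta^r=-\eta^{r-1}\sum_kc_1(\mathcal W_k)/k .
\]
On a fibre, $\int\eta^{r-1}=\prod_kk^{-n_kkQ}$. Since $\sum n_kk=h$, the lemma follows.
\end{proof}

\section{Back to the gauge field. The remaining moduli}

We first show that singular $\sigma$ model solutions do not contribute. The idea is
that of Mumford's theorem on zero-cycles \cite{Mu}.

\begin{lemma}\label{null}
The instantons above a proper subvariety of $\cH$ have measure zero.
\end{lemma}
\begin{proof}
It suffices to show that $\sigma$ vanishes on any smooth variety $S$ contained in a
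fibre of $M^\circ\to\cH$. The fibres then have complex dimension at most $r$, and the
preimage of a proper subvariety has dimension less than $2r$.

Along $S$, the function $x(z)$ and the finite set of unstable fibres of $\pi$ are
fixed. Pass to a finite cover $\tilde B$ on which the $\alpha(x)$ are single-valued.
They define fixed line bundles on $\tilde B\times E$. On the generic fibre, $\ad P$ has
a subbundle $N$ which is trivial or is one of these. A saturated line subsheaf
$K\subset\pi_*(\ad P\otimes N^{-1})$ gives a map $\pi^*K\otimes N\to\ad P$ which is
nonzero on every semistable fibre. By semistability it has no zeros on those fibres.

Repeat this with the quotient, working over the function field of $S$. After
replacing $S$ by a generically finite cover, we obtain a filtration of the universal
adjoint bundle with quotients $\pi^*K_j\otimes N_j\otimes I_j$. Here $K_j$ is a line
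bundle on $\tilde B\times S$, $N_j$ is fixed, and $I_j$ is the ideal of a family of
points in the unstable fibres.

The form $\sigma|_S$ is a multiple of the component of $\mathrm{ch}_2$ in
$H^2(\mathcal O_{\tilde B\times E})\otimes H^0(\Omega^2_S)$, paired with $\Omega$
\cite[Ch.~10]{HL}. The line bundles contribute nothing to this component, because
$H^2(\mathcal O_{\tilde B})=0$. The points contribute the pull-back of
$\Omega=dz\wedge dy$, which is zero because their $z$ coordinates are fixed.
\end{proof}

Now fix a generic $s$. Let $\cT$ be the sheaf on $B$ of locally constant $T$-valued
functions, twisted by the monodromy, whose value near each $p$ is central in
$L_{x(p)}$. The compact group $H^1(B,\cT)$ parametrizes twisted flat abelian
connections on $B$. We give it the metric $\int_X(\delta A_\mu,\delta A_\mu)$ on
harmonic representatives. The next lemma uses the abelianization and the
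root--coroot duality familiar from Hitchin systems \cite{DG}.

\begin{lemma}\label{fib}
For generic $s$, the fibre of $M\to\cH$ is a nonempty torsor over $H^1(B,\cT)$. For
almost all $s$,
\[
\Vol H^1(B,\cT)=(4\pi^2|E|)^r\,|Z|\prod_i\Big(\frac2{\alpha_i^2}\Big)^{k_iQ}.
\]
\end{lemma}
\begin{proof}
{\it Local structure.} By (c), a bundle above $s$ is given near $p$ by a function
$a(z)\in\mathrm{Lie}\,L_{x(p)}$ with prescribed invariants, up to conjugation. Consider
a simple factor with Coxeter number $c$. By Lemma \ref{gen}, the gradient of its top
invariant is nonzero at the nilpotent $a(p)$. By homogeneity, this gradient has weight
$2(c-1)$ under an $sl_2$ triple through $a(p)$. The highest root has height $c-1$ and
the Dynkin labels of a nilpotent are at most $2$. So all labels equal $2$, and $a(p)$
is regular.

By Kostant's theorems \cite{Ko}, such $a(z)$ exist and are all locally conjugate.
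Their automorphisms form a commutative sheaf $\cJ$, whose Lie algebra has the gradients
of the $f_j$ as a basis. By (\ref{KN}),
\[
\mathrm{Lie}\,\cJ=\pi_*\ad P=\cN^*=\cK^*.
\]
The obstruction to gluing the local bundles, with the prescribed twist, lies in
$H^2(B,\cJ)$. If it vanishes, the glued bundles form a torsor over $H^1(B,\cJ)$.

{\it Gluing.} The centralizer of a regular nilpotent is the centre times a connected
unipotent group. Hence the exponential maps of $\cT\subset\cJ$ have the same kernel and
cokernel, and $\cJ/\cT=\mathrm{Lie}\,\cJ/\mathrm{Lie}\,\cT$. Both Lie algebra sheaves
have $H^0=H^2=0$, because the monodromy has no invariants. Their $H^1$ agree, by Hodge
theory on a Galois cover of $B$. So $H^*(\cJ)=H^*(\cT)$.

Remove small discs around the points with $\Phi_p\ne\emptyset$. Give the remaining
surface $B_0$ a cell structure with one vertex and one edge on each boundary circle.
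Let $Y_p$ and $R_p$ be the coroot and root lattices of $\Phi_p$. Let $C$ be the complex
of twisted $Y$-valued cochains whose value on the $p$th boundary edge lies in $Y_p$.
Define $C'$ in the same way from the weight lattice $Y^*$ and the $R_p$.

For a Coxeter element, $w_p-1$ maps the coweight lattice $R_p^*$ isomorphically onto
$Y_p$: in the fundamental coweights and simple coroots its matrix is triangular, with
diagonal $-1$. So the boundary complex $T\to Y_p\otimes U(1)$ is surjective, with
kernel $\cT_p$. Thus $C\otimes U(1)$ calculates $H^*(B,\cT)$. As there are no
invariants, $H^0(C)=0$ and $H^2(C)$ is finite. Put
\[
t=|\mathrm{tors}\,H^1(C)|,\qquad b=|H^2(C)|.
\]
Then $H^2(\cT)=0$, so the gluing is unobstructed. Also $|H^0(\cT)|=t$, and $H^1(\cT)$
consists of $b$ copies of the torus $H^1(C)\otimes U(1)$.

{\it Stability.} On a generic fibre, $\ad P$ is the sum of the trivial bundle
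$\ft^{\mathbb C}$ and nontrivial flat line bundles. A parabolic subbundle of degree zero
is parallel. Its nilradical meets $\ft^{\mathbb C}$ trivially and is therefore orthogonal
to it, so the parabolic contains $\ft^{\mathbb C}$. The sum of its roots would be a
nonzero monodromy invariant, contrary to Lemma \ref{gen}. By (S), all the glued bundles
lie in $M$.

The differential of $M\to\cH$ at such a bundle is the surjection in
\begin{equation}\label{leray}
0\to H^1(B,\cK^*)\to H^1(X,\ad P)\to H^0(B,\cK)\to0 .
\end{equation}
So almost every fibre meets $M^\circ$, where $\mathrm{Aut}\,P=Z$. Since
$\mathrm{Aut}\,P=H^0(\cJ)$, we get $t=|Z|$.

{\it Volume.} Pair $C$ with $C'$ by the cup product, corrected on each boundary edge by
$\la(w_p-1)^{-1}\xi,\xi'\ra$ for $\xi\in Y_p$ and $\xi'\in R_p$. Over $\mathbb R$ this is
the usual intersection pairing. It is a perfect duality over $\mathbb Z$, by the five
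lemma. Indeed, the subcomplex of $C$ vanishing on the boundary is Lefschetz dual to the
complex of all $Y^*$-valued cochains. The quotient by this subcomplex is
$\bigoplus[Y\to Y_p]\cong\bigoplus[Y\to R_p^*]$. It is dual to $\bigoplus[R_p\to Y^*]$,
which resolves the quotient of all $Y^*$-valued cochains by $C'$. In particular
$|\mathrm{tors}\,H^1(C')|=b$ and $|H^2(C')|=t$.

The product $(\,,)$ embeds $C$ in $C'$, sending $\alpha^\vee$ to $(2/\alpha^2)\alpha$.
We calculate in two ways the index of this embedding in degree one, divided by its
indices in degrees zero and two. On cochains, the powers of $[Y^*:Y]$ cancel because $B$
has Euler number zero. There remains $\prod_p[R_p:Y_p]$, the left side of (\ref{short}).
On cohomology the result is $\mathrm{Pf}^2\,(b/t)^2$, where $\mathrm{Pf}$ is the
Pfaffian of the intersection form on $H^1(C)$ modulo torsion. Therefore
\[
b\,|\mathrm{Pf}|=|Z|\prod_i(2/\alpha_i^2)^{k_iQ}.
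\]
The K\"ahler form of $H^1(B,\cT)$ is $4\pi^2|E|$ times the intersection form, and its
complex dimension is $r$. This proves the lemma.
\end{proof}

It remains to see that the two volumes multiply. Vertical vectors in (\ref{leray}) are
represented by forms proportional to $d\bar z$, so they are isotropic. Hence $\sigma^r$
depends only on the pairing between the two ends of (\ref{leray}). Write these as
$u\,d\bar z$ and $v\,d\bar y$, with $\bar u$ and $v$ in $H^0(\cK)$. Serre duality on the
fibres gives
\[
\sigma(u,v)=\pm4|E|\int_B(u,v)\,d^2z .
\]
The metrics of Lemmas \ref{base} and \ref{fib} are $4|E|\int_B(v,\bar v)\,d^2z$ and
$4|E|\int_B(u,\bar u)\,d^2z$. An orthonormal basis of the $v$'s and its complex conjugate
are thus dual under $\pm\sigma$. By (\ref{sig}), the exact measure is the product of these
two measures, although the exact metric is unknown. Lemmas \ref{shape} and
\ref{base}--\ref{fib} now give
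\[
\Vol M=\frac{(4\pi^2|B|)^r}{r!}\,h\prod_ik_i^{-k_iQ}\cdot
(4\pi^2|E|)^r\,|Z|\prod_i\Big(\frac2{\alpha_i^2}\Big)^{k_iQ}.
\]
Since $V=|B||E|$, this is (\ref{main}). The theorem is proved.

\section{Gluodynamics. Measure and condensate}

This section uses the standard rules of supersymmetric instanton calculus \cite{DHKM}:
one integrates over $M$, and the nonzero modes cancel. The Lagrangian is
$g^{-2}[\frac12(F_{\mu\nu},F_{\mu\nu})+2(D_\mu\bar\lambda,\bar\sigma_\mu\lambda)]$, as in
\cite{AP}, and $M_0$ is the Pauli--Villars mass.

We add a constant source $j$ for $\lambda\lambda\equiv(\lambda^\alpha,\lambda_\alpha)$.
This is a holomorphic gluino mass $g^2j$. Each pair of gluino zero modes gives
$g^2j/M_0$, with a conventional choice of phase. Each bosonic zero mode gives
$M_0/(g\sqrt\pi)$ times the line element. By the theorem, the sector of charge $Q$
contributes
\begin{align}
\mathcal Z_Q(j)&=\Big(\frac{M_0^2}{\pi g^2}\Big)^{2r}\Big(\frac{g^2j}{M_0}\Big)^r
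e^{-8\pi^2Q/g^2+i\theta Q}\,\Vol M
=|Z|\,h\,\frac{(jV\Sigma\,e^{i\theta/h})^r}{r!},\label{ZQ}\\
\Sigma&=16\pi^2\kappa^{1/h}\Lambda^3,\qquad
\Lambda^3=\frac{M_0^3}{g^2}\,e^{-8\pi^2/hg^2}.
\end{align}
This is (\ref{conj}) with all its coefficients. Each constituent has the weight
$jV\Sigma e^{i\theta/h}$, and the constituents are identical. The values of $\kappa$ are
\[
\begin{array}{c|cccccccc}
G&SU(N)&Spin(N)&Sp(N)&G_2&F_4&E_6&E_7&E_8\\ \hline
\kappa&1&2^{6-N}&2^{N-1}&\frac34&\frac1{54}&\frac1{2^63^3}&\frac1{2^{14}3^6}&
\frac1{2^{26}3^{12}5^5}
\end{array}
\]
where $N\ge5$ for $Spin(N)$, and $Sp(N)$ has rank $N$.

The supersymmetric Ward identity makes chiral correlators independent of position
\cite{AP,DHKM}. Differentiating (\ref{ZQ}) therefore gives the unnormalized correlator
\begin{equation}\label{corr}
\Big\la\prod_{i=1}^{r}\lambda\lambda(x_i)\Big\ra_Q=|Z|\,h\,\Sigma^r\,e^{i\theta Q}.
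\end{equation}
The ratio of two consecutive sectors is $\Sigma^he^{i\theta}$, whatever the normalization
of the functional integral. The factorized form required by clustering is here a result
of the calculation.

Let the twist fix a nonzero fractional part $Q_0$ of the charge. Sectors with $Q<0$ vanish
because of the $\bar\lambda$ zero modes. The others sum to
\begin{equation}\label{sum}
\sum_Q\mathcal Z_Q(j)=|Z|\sum_{\nu=0}^{h-1}e^{-2\pi i\nu Q_0}
\exp\Big(jV\Sigma\,e^{i(\theta+2\pi\nu)/h}\Big).
\end{equation}
For $Q_0=0$, the sum over $Q>0$ is the same expression without its constant term. In the
excluded cases its $Q=1$ term is missing too. These terms are polynomial in $V$ and do not
affect the exponents. For every group we thus read off $h$ branches, with
\begin{equation}\label{cond}
\la\lambda\lambda\ra_\nu=16\pi^2\kappa^{1/h}\Lambda^3\,e^{i(\theta+2\pi\nu)/h}.
\end{equation}

\section{Conclusion, Comparison, Open questions}

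$\bullet$ We have proved the integrated form of the conjecture (\ref{conj}) on the torus.
It holds even for $G_2$, $F_4$ and $E_8$, which have no twists and hence no smooth fields
of fractional charge. We do not claim that the measure factorizes pointwise in some set of
constituent positions.

$\bullet$ Two earlier results, neither of them used in the proof, serve as checks. For
$SU(N)$, (\ref{corr}) gives $N^2(16\pi^2\Lambda^3)^r$ at $\theta=0$. This is the value found
in \cite{AP} for $r<N$ prime to $N$. For all groups, (\ref{cond}) agrees with the monopole
calculation \cite{DHK}. The value of the condensate is therefore not new. What is new is
(\ref{main}), and with it the direct calculation of each topological sector. Fractional
$\theta$ dependence has also been obtained from a sum over integer sectors by Hayashi and
\"Unsal \cite{HU}, in self-dual theories.

$\bullet$ A nonzero volume implies existence. On a generic torus, irreducible instantons
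therefore exist for every group, twist and allowed $Q>0$, apart from the two excluded
families. Examples are charge $1/3$ in $E_6$, charge $1/2$ in $E_7$ and charge $1/4$ in
$Spin(10)$.

$\bullet$ We have not treated non-generic tori, or the sector $Q=0$, for which (\ref{sum})
suggests the value $|Z|h$. For untwisted $SU(N)$ and $Sp(N)$, the $Q=1$ term of (\ref{sum})
cannot come from smooth solutions. It is natural to attribute it to point-like
configurations, in the spirit of \cite{Z}, but we have not shown this.

$\bullet$ One consequence can be examined on the lattice. With periodic boundary conditions,
$G_2$ has a sixteen-parameter family of smooth solutions of charge one, while $SU(N)$ has
none. Does the action density of these solutions show four constituents?

\end{document}
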